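# Parametric shortest paths and minimum balancing without pivots or contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young, Tarjan and Orlin proved that the parametric shortest path problem and the minimum-balance problem can be solved in $O(nm+n^2\log n)$ time. We give a simpler proof of both bounds. The basic step relaxes the edge that is about to be violated first. Repeating this step solves the parametric problem. To balance a graph, we interrupt the same process at regular intervals and stop changing the lengths of edges inside strong components of the tight subgraph. The final distance labels are the balancing potential.

## 1. The theorem and its history

Let $G=(V,E)$ be a directed graph with $n\ge2$ vertices, $m$ edges and real edge costs $c$. Loops and parallel edges are allowed, and ties need not be absent. As in [12], arithmetic operations and comparisons take unit time.

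**Parametric shortest paths.** We are given a set $E'\subseteq E$ and a source $s$ from which every vertex is reachable. In the graph $G_t$, edge $e$ has length $c(e)-t$ if $e\in E'$, and length $c(e)$ otherwise. Put
$$\lambda^*=\sup\{t: G_t\text{ has no negative cycle}\}\in[-\infty,\infty].$$

**Minimum balance.** For $\pi:V\to\mathbb R$ and an edge $e=uv$, put $c^\pi(e)=c(e)+\pi(u)-\pi(v)$. The potential $\pi$ *minimum-balances* $G$ if, for every nonempty proper subset $S\subset V$, the least $c^\pi$-cost of an edge leaving $S$ equals the least $c^\pi$-cost of an edge entering $S$.

**Theorem (Young, Tarjan and Orlin [12]).** *Each of the following can be done deterministically in $O(nm+n^2\log n)$ time.*

**(a)** *Compute $\lambda^*$ and, if $\lambda^*>-\infty$, numbers*
$$-\infty=\lambda_0\le\lambda_1\le\dots\le\lambda_{q+1}=\lambda^*,\qquad q<n^2,$$
*and trees $T_0,\dots,T_q$ such that $T_i$ is a shortest path tree from $s$ in $G_t$ for every real $t\in[\lambda_i,\lambda_{i+1}]$. The trees are given as $T_0$ and a list of edge changes.*

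**(b)** *If $G$ is strongly connected, compute a potential that minimum-balances $G$.*

### Previous results

Karp and Orlin [7] solved (a) in $O(n^3)$ time by dynamic programming, and in $O(nm\log n)$ time by pivoting from one shortest path tree to the next. Schneider and Schneider [11] solved (b) in $O(n^2m)$ time by repeatedly finding a minimum mean cycle, reweighting and contracting. Young, Tarjan and Orlin accelerated the pivots with a Fibonacci heap and carried the tree through the contractions.

Theirs is the simplest proof of the full theorem that I know. Orlin and Végh [9] report their bound as the best known for exact balancing. Nishida's 2026 account of (a) uses the same tree pivots [8]. Dynamic programming also finds $\lambda^*$ within the stated bound (Hartmann and Orlin [6]), but I know of no way to obtain (b) from it within that bound.

### What is new

The proof is new, and the bounds are unchanged. There are two simplifications.

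1. **Labels describe arbitrary walks.** They need not agree with a tree. A step therefore changes one label, with no subtree update and no test for a cycle. It remains legitimate even when it runs around a zero-length cycle.
2. **Balancing takes place on the input graph, in rounds of fixed cost.** Edges are frozen rather than contracted, and cycles are looked for only between rounds. There are $O(n)$ rounds, because the least number of components missed by a shortest walk to a given vertex never increases.

Several ingredients are borrowed. Increasing the parameter while counting parameterized edges is from [7]. Vertex keys and the artificial root are from [12], and our monotone quantity is an analogue of their "number of vertices minus path length". Fixing the cheapest cycles first is from [11], and certifying balance by cycles is from [10]. Periodic cycle checks are familiar from negative-cycle detection [2]. Moving potentials according to depth in an acyclic graph occurs in cancel-and-tighten [5]. As I recall, the slack-balancing method of [1] also removes the parameter from edges, alongside contraction.

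### Tools used

We use three textbook facts.

- Bellman–Ford finds a shortest path tree or detects a negative cycle in $O(nm)$ time [3].
- Strong components, and longest paths from a source in an acyclic graph, can be found in linear time [3].
- A Fibonacci heap with at most $n$ items supports insert and decrease-key in $O(1)$ amortized time, and delete-min in $O(\log n)$ amortized time [4].

## 2. The step

Add a root $r\notin V$, with edges of constant length $0$ to enough vertices that all of $V$ is reachable from $r$. We call the parameter $t$ *time*. The length $\ell_e(t)$ of an edge is either a constant or $c(e)-t$. In the second case the edge is *live*.

The length of a walk is a linear function of $t$. Its slope is minus the number of live edges on the walk, counted with multiplicity. A closed walk is *live* if it contains a live edge.

We maintain a current time $\lambda$ and, for each $v\in V$, a *label* $p_v$. The label is the length function of some walk $P_v$ from $r$ to $v$. Let $h_v$ be the number of live edges on $P_v$, and put $p_r=0$. We store the two coefficients of $p_v$, but not the walk.

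The *slack* of an edge $e=uv$ is the linear function
$$\sigma_e=p_u+\ell_e-p_v.$$
At a given time, the labels are *valid* if all slacks are nonnegative. An edge is *tight* if its slack is zero, and a walk is tight if all its edges are. When no time is mentioned, we mean the current time.

Around a closed walk, the slacks sum to its length. Along a walk from $r$ to $v$, they sum to its length minus $p_v$. This gives the usual optimality conditions.

> **(F)** At any time at which the labels are valid:
>
> - no cycle is negative, and a closed walk is tight exactly when it has length zero;
> - every $P_v$ is a shortest walk, and a walk from $r$ is tight exactly when it is shortest.
>
> In particular, a closed walk that is tight and live is negative at every later time.

The *deadline* of $e$ is the zero of $\sigma_e$ if $\sigma_e$ has negative slope, and is $\infty$ otherwise. Valid labels remain valid from the current time up to the earliest deadline. If that deadline is finite, we can make a step.

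> **Step.** Choose an edge $e=uv$ with the earliest deadline $\tau$, breaking ties arbitrarily. Set
> $$\lambda\leftarrow\tau,\qquad p_v\leftarrow p_u+\ell_e.$$

The new walk $P_v$ is $P_u$ followed by $e$. We say that the step *relabels* $v$ and has *weight*
$$w(v)=\deg(v)+\lceil\log_2 n\rceil,$$
where the degree counts entering and leaving edges. Put
$$W=\sum_{v\in V}w(v)=O(m+n\log n).$$
Our target running time is $O(nW)$.

**Lemma 1.** *Starting from valid labels, a step that relabels $v$ keeps the labels valid and increases $h_v$ by at least one. A sequence of steps of total weight $X$ takes $O(W+X)$ time.*

*Proof.* The old labels are valid at $\tau$. The step adds $\sigma_e$ to $p_v$, and $\sigma_e$ vanishes at $\tau$ and has negative integer slope. So $h_v$ increases, and no slack changes its value at $\tau$.

Keep the vertices in a Fibonacci heap. The key of a vertex is the earliest deadline of an entering edge, and that edge is stored with it. Building the heap takes $O(W)$ time.

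A step finds $v$ and $e$ by delete-min. It relabels $v$, recomputes the key of $v$ from the entering edges, and reinserts $v$. The only other slacks that change belong to edges $vx$ with $x\ne v$. Each keeps its nonnegative value at $\tau$ while its slope decreases, so its deadline cannot become later. At most one decrease-key per such edge therefore restores all keys. The step takes $O(w(v))$ amortized time. ∎

## 3. Proof of (a)

Give the root the single edge $rs$, and let the live edges be those of $E'$.

**Start.** Put $B=\sum_{e\in E}|c(e)|$ and $\alpha=-B-1$, and run Bellman–Ford on $G_\alpha$. Every live simple cycle has positive length at time $\alpha$. So if there is a negative cycle, there is one without live edges, and we report $\lambda^*=-\infty$.

Otherwise we obtain a shortest path tree $T_0$. The $c$-costs of two simple paths differ by at most $B<|\alpha|$. Hence each path from $s$ in $T_0$ has the fewest live edges among simple paths with the same ends, and so it remains shortest for all $t\le\alpha$.

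Set $\lambda=\alpha$, and let $P_v$ be $rs$ followed by the path to $v$ in $T_0$. These labels are valid.

**Algorithm.** *Make steps until all deadlines are infinite or some $h_v$ is at least $n$.*

By Lemma 1, each vertex is relabeled at most $n-1$ times before the last step. So there are fewer than $n^2$ steps, and they take $O(nW)$ time.

**The value $\lambda^*$.** By (F), we always have $\lambda\le\lambda^*$. If all deadlines are infinite, the labels stay valid forever, and $\lambda^*=\infty$.

Suppose instead that $h_v\ge n$. Then $s$ and the heads of the live edges on $P_v$ form a list of more than $n$ vertices. Two entries coincide, so $P_v$ contains a live closed walk. This walk is tight because $P_v$ is, so $\lambda=\lambda^*$ by (F).

**The trees.** Let $\lambda_1\le\dots\le\lambda_q$ be the times of the steps made strictly before time $\lambda^*$. By the preceding paragraphs, the earliest deadline after these steps is $\lambda_{q+1}=\lambda^*$. The initial labels are valid on $[\alpha,\lambda_1]$, so $T_0$ is as required.

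Call the last edge of $P_v$ the *parent edge* of $v$. A step changes at most one parent edge, and we output that change. After step $i\le q$, the labels are valid throughout $[\lambda_i,\lambda_{i+1}]$. By (F), the parent edges are tight throughout that interval. If they contain no cycle, they form a shortest path tree rooted at $r$, and deleting $r$ gives $T_i$.

It remains to exclude a cycle. The slack of a parent edge $f=xy$ has slope at most zero, because $p_y$ was set to $p_x+\ell_f$ and $h_x$ has not decreased since. Suppose that step $i\le q$ closes a cycle of parent edges by choosing $e$. Just before the step, the slack of $e$ has negative slope, and the other slacks on the cycle have slope at most zero. Their sum is the length of the cycle, so the cycle is live. It is also tight at time $\lambda_i$. By (F), $\lambda_i=\lambda^*$, a contradiction. ∎

## 4. Proof of (b)

Give the root an edge to every vertex, and make all edges of $E$ live. Start with $\lambda=\min_{e\in E}c(e)$ and $p_v=0$ for all $v$. These labels are valid.

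A *component* is a strong component of the graph formed by $V$ and the currently tight edges of $E$. An edge is *internal* if both its ends lie in one component. To *freeze* a live edge $e$ is to record $\lambda_e=\lambda$ and replace its length by the constant $c(e)-\lambda_e$. The edge is then no longer live.

> **Algorithm.** Repeat the following round.
>
> 1. Compute the components and freeze every live internal edge. If no live edge remains, return $\pi(v)=p_v(\lambda)$.
> 2. Reset each $p_v$ to the length function of a tight walk from $r$ to $v$ with the most live edges.
> 3. Make steps until their total weight in this round is at least $W$.

If a tight live cycle appears during line 3, the algorithm does not notice. Time stops advancing, and the steps may run around the cycle for the rest of the round. The next round freezes the cycle and resets the slopes. We will see that this wastes at most one round per merger of components.

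### A round is well defined and takes $O(W)$ time

Freezing changes no length at the current time, so the old walks $P_v$ remain tight. After line 1, no internal edge is live. The maxima in line 2 are therefore given by one longest-path computation from $r$, in the acyclic graph of components and tight edges between them. Live edges count $1$ and other edges count $0$.

The new $p_v$ is the line whose slope is minus this maximum and whose value at $\lambda$ is unchanged. Thus lines 1 and 2 take linear time and preserve the current value of every slack. In particular, the labels remain valid.

In line 3 there is a live edge, and it lies on a cycle because $G$ is strongly connected. The slacks on this cycle sum to a function with negative slope, so some deadline is finite. Hence a step is always available. The steps of the round have total weight less than $2W$, so they take $O(W)$ time by Lemma 1.

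### There are $O(n)$ rounds

Let $\mu(v)$ be the least number of components *missed* by a tight walk from $r$ to $v$. Then $0\le\mu(v)\le n-1$.

**Lemma 2.**

1. *A tight cycle stays tight forever. Hence components can only merge, and frozen edges stay internal.*
2. *If no tight cycle is live, then a tight walk from $r$ to $v$ with $j$ live edges visits exactly $j+1$ components.*
3. *The number $\mu(v)$ never increases.*

*Proof.* The set of tight edges changes only when a step advances the time from $\lambda$ to some $\tau>\lambda$. The labels just before such a step are valid at both times.

(1) By (F), a cycle that is tight just before an advance has length zero at $\lambda$ and nonnegative length at $\tau$. So it is not live. It therefore has length zero at $\tau$, and is still tight.

(2) The internal edges of the walk lie on tight cycles, so they are not live. Its edges between components are live, by (1). A tight walk cannot return to a component that it has left. So the root edge enters the first component, and each live edge enters a new one.

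(3) Just before an advance, no tight cycle is live, as shown in (1). Among the tight walks from $r$ to $v$, the walk $P_v$ has the most live edges, since one with more would be shorter than $P_v$ at $\tau$. By (2), $P_v$ misses exactly $\mu(v)$ components. This walk is still tight at $\tau$ by (F), and merging components cannot increase the number that it misses. ∎

Call a completed round *quiet* if no components merge during it. At most $n-1$ completed rounds are not quiet.

Consider a quiet round with $k$ components. After line 1, no internal edge is live for the rest of the round, so Lemma 2(2) applies throughout. It gives
$$\mu(v)=k-1-h_v\quad\text{after line 2},$$
and, since $P_v$ is tight,
$$\mu(v)\le k-1-h_v\quad\text{after line 3}.$$
Each step that relabels $v$ increases $h_v$. So during the round, $\mu(v)$ falls by at least the number of such steps.

Since $\mu(v)$ never increases, all quiet rounds together contain at most $n-1$ steps that relabel $v$. The total weight of their steps is therefore at most $(n-1)W$. Each quiet round has weight at least $W$, so there are at most $n-1$ of them.

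Thus the algorithm returns after at most $2n-2$ completed rounds, in $O(nW)$ time.

### The result is balanced

At the end, every edge $e\in E$ is frozen, and its slack is $c^\pi(e)-\lambda_e\ge0$.

Let $S$ be a nonempty proper subset of $V$, and let $e=uv$ be an edge of least $c^\pi$-cost leaving $S$. When $e$ was frozen, its component contained a tight path from $v$ back to $u$. Some edge $f$ of that path enters $S$.

The edge $f$ was then internal, so $\lambda_f\le\lambda_e$. It also lay on a tight cycle, so it is tight at the end by Lemma 2(1). Hence
$$c^\pi(f)=\lambda_f\le\lambda_e\le c^\pi(e).$$
The least cost entering $S$ is therefore at most the least cost leaving $S$. The same statement for $V\setminus S$ is the reverse inequality. ∎

## 5. Remarks

**Minimum mean cycles.** Suppose that $G$ has a cycle. Add a source with edges to all vertices, and run Section 3 with every edge of $G$ live. A cycle is nonnegative at time $t$ exactly when its mean cost is at least $t$, so $\lambda^*$ is the minimum cycle mean. At termination the tight edges contain a cycle, and every such cycle has mean $\lambda^*$. A linear-time search finds one.

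**Comparison with the original proof.** Both proofs use Bellman–Ford and a Fibonacci heap. Ours also uses the linear-time routines for strong components and acyclic longest paths. In return, the following parts of [12] are replaced.

| In [12] | Here |
|---|---|
| Pivot paths, removal of degenerate ones, and reduction to canonical ones | The assignment $p_v\leftarrow p_u+\ell_e$ |
| Subtree updates and a four-case analysis of vertex keys | One label changes, and outgoing deadlines cannot become later |
| Recognizing a cycle at the pivot that creates it | The test $h_v\ge n$ in (a), and a fixed budget per round in (b) |
| Reduction of balancing to minimum mean cycles and their potentials | The inequality $c^\pi(f)=\lambda_f\le\lambda_e\le c^\pi(e)$ |
| Reweighting, contracting the graph and tree, then extending and summing potentials | Freezing edges, resetting slopes, and returning the final labels |

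The experimental observations in [12] about random graphs are not part of the theorem, and we make no claim about them.
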